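\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ur}{\mathfrak{u}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\bL}{\overline{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{teoInt}{Theorem}
\renewcommand{\theteoInt}{\Alph{teoInt}}
\newtheorem{corInt}[teoInt]{Corollary}
\theoremstyle{definition}
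\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The graded Lie algebra of an arbitrary graph of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a presentation of the restricted Zassenhaus $\F_p$-Lie algebra and of the rational Magnus Lie algebra of the fundamental group of an arbitrary graph of groups. Leoni, Mart\'inez P\'erez and Weigel treated amalgamated products and certain HNN-extensions along strictly embedded subgroups. Here nothing is assumed about the graph, the groups or the edge maps. We also obtain a formula for the Hilbert series, a necessary and sufficient condition for the vertex groups to be strictly embedded, and a criterion for residual $p$-finiteness and residual torsion free nilpotence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

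Graded Lie algebras turn questions on the nilpotent quotients of a group into linear ones, but a presentation of the group rarely yields a presentation of its Lie algebra. It is therefore useful to know what happens to these algebras under the standard constructions of group theory. Throughout, $p$ is zero or a prime and $\F$ is the prime field of characteristic $p$. For a subgroup $S$ of a group $G$ put
\[
\sqrt S=\{g\in G\mid g^m\in S\text{ for some }m\geq1\}\ \text{ if }p=0,\qquad \sqrt S=S\ \text{ if }p>0.
\]
The dimension subgroups of $G$ over $\F$ are $\gamma_n^{[0]}(G)=\sqrt{\gamma_n(G)}$ if $p=0$, and $\gamma_n^{[p]}(G)=\prod_{jp^s\geq n}\gamma_j(G)^{p^s}$ if $p>0$. The associated graded $\F$-Lie algebra $\gr_\bullet^{[p]}(G)$ is the \emph{rational Magnus Lie algebra} in the first case and the \emph{restricted Zassenhaus Lie algebra} in the second.

Lichtman \cite{Lic} showed that $\gr^{[p]}_\bullet$ preserves free products. Call $H\leq G$ \emph{strictly $p$-embedded} if $H\cap\gamma_n^{[p]}(G)=\gamma_n^{[p]}(H)$ for all $n$. Leoni, Mart\'inez P\'erez and Weigel \cite[Theorem A]{LMW} extended Lichtman's theorem to products amalgamated along a subgroup which is strictly $p$-embedded in both factors. They also treated HNN-extensions whose stable letter normalises a strictly $p$-embedded subgroup $H$ and acts trivially on $\gr^{[p]}_\bullet(H)$. Their theorem, or its pro-$p$ form from Leoni's thesis, has been applied to graph products \cite{Ham} and to even Artin groups \cite{ELM}. We remove all of these hypotheses and allow an arbitrary graph in place of a single edge.

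Let $\caG$ be a graph of groups over a connected, possibly infinite, graph $Y=(V,E)$. Each edge $e$ is given one orientation, from $e^-$ to $e^+$, and comes with monomorphisms $\lambda_e^\pm\colon G_e\to G_{e^\pm}$. For a maximal subtree $T$ of $Y$, the fundamental group is
\begin{equation}\label{eq:pi1}
G=\pi_1(\caG)=\langle\, G_v,\ t_e\mid t_e^{-1}\lambda_e^-(h)t_e=\lambda_e^+(h)\ \ (e\in E,\ h\in G_e),\quad t_e=1\ \ (e\in T)\,\rangle.
\end{equation}
A \emph{system} on $\caG$ is a choice of a filtration $F_\bullet G_v$ on each vertex group (Definition~\ref{def:filt}) such that, for every edge $e$, the two filtrations pulled back to $G_e$ coincide. It gives graded Lie algebras $L_v$, $L_e$ and monomorphisms $\lambda_e^\pm\colon L_e\to L_{e^\pm}$. Their colimit is
\[
\bL=\langle\, L_v\ (v\in V)\mid \lambda_e^-(x)=\lambda_e^+(x)\text{ for all }e\in E,\ x\in L_e\,\rangle.
\]
We call the system \emph{admissible} if every map $L_v\to\bL$ is injective. The main example is the \emph{induced system} $F_nG_v=G_v\cap\gamma_n^{[p]}(G)$.

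Let $U$ be the enveloping algebra of $\bL$, restricted if $p>0$. Let $Z$ be the left $U$-module of $1$-cycles of $Y$ with coefficients in $U$. Its elements are the finitely supported families $(u_e)_{e\in E}$ with $\sum_{e^+=v}u_e=\sum_{e^-=v}u_e$ for all $v\in V$. Put
\[
R=\{\,(u_e)\in Z\mid u_e\in UL_e\text{ for all }e\in E\,\}.
\]
Our main result says that $R$ indexes the relations satisfied by the stable letters.

\begin{teoInt}\label{thm:A}
Let $p$ be zero or a prime, let $\caG$ be any graph of groups, endowed with the induced system, and let $G=\pi_1(\caG)$.
\begin{itemize}
\item[\textup{(i)}] The Lie algebra $\bL$ embeds in $\gr^{[p]}_\bullet(G)$, and
\[
\gr^{[p]}_\bullet(G)=\Big\langle\, \bL,\ \tau_e\ (e\in E)\ \Big|\ \tau_e=0\ \ (e\in T),\quad \sum_{e\in E}\ad(u_e)\tau_e=d(r)\ \ (r=(u_e)\in R)\,\Big\rangle.
\]
Here $\tau_e$ is the class of $t_e$ in degree one, and $d\colon R\to\bL$ is a $U$-linear map of degree one, computed from the filtered vertex groups and the edge maps by \eqref{eq:d}.
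\item[\textup{(ii)}] Suppose that $Y$ is finite and that the vertex groups are finitely generated. Then the Hilbert series $P_G$, $\overline P$, $P_v$, $P_e$ of the enveloping algebras of $\gr^{[p]}_\bullet(G)$, $\bL$, $L_v$, $L_e$ satisfy
\[
\frac1{P_G(z)}=\frac{1-z}{\overline P(z)}+z\Big(\sum_{v\in V}\frac1{P_v(z)}-\sum_{e\in E}\frac1{P_e(z)}\Big).
\]
\end{itemize}
\end{teoInt}

One might have expected the fundamental Lie algebra of a graph of Lie algebras, as defined by Kochloukova and Mart\'inez P\'erez \cite{KM}. This is already the wrong answer for a triangle of free abelian groups in which all edge groups are retracts (Example~\ref{ex:triangle}).

The induced system was defined in terms of $G$. The next theorem determines it from $\caG$ alone.

\begin{teoInt}\label{thm:B}
Let $p$ be zero or a prime, let $\caG$ be any graph of groups and let $G=\pi_1(\caG)$.
\begin{itemize}
\item[\textup{(i)}] A system on $\caG$ is the restriction of a filtration of $G$ if, and only if, it is admissible.
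\item[\textup{(ii)}] The induced system is the smallest admissible system. Its terms are given by the recursion of Proposition~\ref{prop:rec}.
\item[\textup{(iii)}] All vertex groups are strictly $p$-embedded in $G$ if, and only if, the series $\gamma^{[p]}_\bullet(G_v)$ form an admissible system.
\end{itemize}
\end{teoInt}

For a single edge both theorems take a simple form. Write $\gr^F_\bullet$ for the Lie algebra of a filtration $F_\bullet$. Let $F'_{n+1}$ be the part of $F_{n+1}$ which is forced by $F_1,\dots,F_n$, that is,
\begin{equation}\label{eq:forced}
F'_{n+1}=\sqrt{\big\langle\,[F_i,F_j],\ F_k^{\,p}\ \big|\ i,j,k\leq n,\ \ i+j>n,\ \ pk>n\,\big\rangle}.
\end{equation}

\begin{corInt}\label{cor:C}
Let $p$ be zero or a prime, and let $F_\bullet$ denote the filtrations induced by $\gamma_\bullet^{[p]}(G)$.
\begin{itemize}
\item[\textup{(i)}] For every amalgamated product $G=G_1\ast_HG_2$ one has
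\begin{gather*}
\gr^{[p]}_\bullet(G)=\gr^F_\bullet(G_1)\ast_{\gr^F_\bullet(H)}\gr^F_\bullet(G_2),\\
F_{n+1}G_i=\sqrt{F'_{n+1}G_i\cdot(H\cap F'_{n+1}G_{3-i})}\qquad(i=1,2).
\end{gather*}
Both factors are strictly $p$-embedded in $G$ if, and only if, $H\cap\gamma_n^{[p]}(G_1)=H\cap\gamma_n^{[p]}(G_2)$ for all $n$.
\item[\textup{(ii)}] Let $H\leq G_1$, let $\varphi\colon H\to G_1$ be any monomorphism and let $G=\langle G_1,t\mid t^{-1}ht=\varphi(h),\ h\in H\rangle$. Then
\begin{gather*}
\gr^{[p]}_\bullet(G)=\langle\,\gr^F_\bullet(G_1),\ \tau\mid[x,\tau]=d(x),\ x\in\gr^F_\bullet(H)\,\rangle,\\
F_{n+1}G_1=\sqrt{F'_{n+1}G_1\cdot\langle h^{-1}\varphi(h)\mid h\in H\cap F_nG_1\rangle},
\end{gather*}
where $d$ sends the class of $h\in F_nH$ to the class of $h^{-1}\varphi(h)$ in degree $n+1$. The group $G_1$ is strictly $p$-embedded in $G$ if, and only if, $h^{-1}\varphi(h)\in\gamma^{[p]}_{n+1}(G_1)$ for all $n$ and all $h\in H\cap\gamma_n^{[p]}(G_1)$.
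\end{itemize}
\end{corInt}

The hypotheses of \cite[Theorem A]{LMW} imply these criteria for strictness. All induced filtrations are then the dimension series, and one recovers that theorem.

A subgroup $H$ of a filtered group $G$ is called \emph{closed} if it equals $\cl(H)=\bigcap_n\sqrt{H\,F_nG}$. As in \cite{LMW}, $G$ is \emph{residually $[p]$} if $\bigcap_n\gamma_n^{[p]}(G)=1$. For $p=0$ this means residually torsion free nilpotent. For $p>0$ and finitely generated $G$ it means residually $p$-finite.

\begin{teoInt}\label{thm:D}
Let $p$ be zero or a prime, let $\caG$ be any graph of groups, and filter $G=\pi_1(\caG)$ by $\gamma_\bullet^{[p]}(G)$. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $G$ is residually $[p]$ and the edge groups are closed in $G$.
\item[\textup{(ii)}] For some admissible system, the trivial subgroup and the images of the incident edge groups are closed in each vertex group.
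\end{itemize}
In this case the vertex groups are closed in $G$ as well.
\end{teoInt}

Compatible filtrations are a classical tool for residual questions. For finite $p$-groups, criteria in terms of chief series are due to Higman \cite{Hig} for amalgams, to Chatzidakis \cite{Cha} for HNN-extensions and to Wilkes \cite{Wil} for general graphs; see also \cite{AF} and \cite{MTV}. Theorems \ref{thm:B}(i) and \ref{thm:D} are counterparts of these criteria which keep track of degrees, allow infinite groups and include $p=0$.

The proofs use two arguments. In Section~\ref{sec:systems} all vertex groups are made to act on the completion of $U$, and the stable letters act as intertwiners. This is a filtered linear version of the familiar construction with free actions on a common set (cf. \cite{Neu}, \cite[II.2.6]{Ser}). Like \cite{LMW}, it relies on Quillen's theorem and on Lazard's filtered free modules \cite{Laz}. In Section~\ref{sec:proof} we filter the chain complex of the Bass--Serre tree. This gives an exact sequence, related to that of \cite[Theorem A]{KM}, from which Theorem~\ref{thm:A} follows. Section~\ref{sec:res} proves Theorem~\ref{thm:D}, and Section~\ref{sec:ex} contains two examples.

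\section{Filtered groups and graded algebras}\label{sec:filt}

Lie algebras are over $\F$ and, apart from endomorphism algebras, are graded in positive degrees. If $p>0$, then Lie algebras, homomorphisms, presentations and the enveloping algebra $\ur(-)$ are all meant in the restricted sense. Modules are left modules unless stated otherwise. We use the following form of the Poincar\'e--Birkhoff--Witt theorem.

\begin{fact}\label{fact:PBW}
Let $K$ be a graded subalgebra of a Lie algebra $L$. Then $L$ and $\ur(K)$ embed in $\ur(L)$. The algebra $\ur(L)$ is free, on a homogeneous basis containing $1$, both as a left and as a right $\ur(K)$-module. Moreover $L\cap\ur(L)K=K$.
\end{fact}

\begin{definition}\label{def:filt}
A \emph{filtration} of a group $G$ is a chain of subgroups $G=F_1G\geq F_2G\geq\cdots$ such that $[F_mG,F_nG]\leq F_{m+n}G$ for all $m,n$ and, in addition, $(F_nG)^p\leq F_{pn}G$ if $p>0$, and $G/F_nG$ is torsion free if $p=0$.
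\end{definition}

Preimages of filtrations under homomorphisms are filtrations, and $\gamma^{[p]}_\bullet(G)$ is the termwise smallest filtration of $G$. Put $\gr_n^F(G)=(F_nG/F_{n+1}G)\otimes_\Z\F$. The natural map $\sigma_n\colon F_nG\to\gr^F_n(G)$ has kernel $F_{n+1}G$. The commutator $[g,h]=g^{-1}h^{-1}gh$, together with the $p$-th power if $p>0$, makes $\gr^F_\bullet(G)$ a Lie algebra.

Let $J_n=J_n(G)$ be the ideal of $\F G$ spanned by the products $(g_1-1)\cdots(g_k-1)$ with $g_i\in F_{n_i}G$ and $\sum n_i\geq n$, and let $J_n=\F G$ for $n\leq0$. Thus $J_1$ is the augmentation ideal $\omega$. For the filtration $\gamma_\bullet^{[p]}(G)$ one has $J_n=\omega^n$. The next theorem is due to Quillen \cite{Qui} for that filtration. The general case rests on work of Mal'cev, Jennings, Hall and Lazard and is proved by Massuyeau in \cite[\S5]{Mas}.

\begin{theorem}\label{thm:Q}
For every filtered group $G$, the assignment $\sigma_n(g)\mapsto g-1+J_{n+1}$ induces an isomorphism of graded algebras $\ur(\gr^F_\bullet(G))\to\bigoplus_{n\geq0}J_n/J_{n+1}$.
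\end{theorem}

We identify these two algebras from now on.

\begin{lemma}\label{lem:perm}
Let $G$ be a filtered group, $A=\ur(\gr^F_\bullet(G))$, and let $H\leq G$ be filtered by $F_nH=H\cap F_nG$. Filter $N=\F[G/H]$ by the submodules $J_nN$. Then the natural map
\[
A/A\gr^F_\bullet(H)\longrightarrow\gr_\bullet N
\]
is an isomorphism of graded $A$-modules.
\end{lemma}

\begin{proof}
The class of the coset $H$ generates $\gr_\bullet N$ and is killed by $\gr^F_\bullet(H)$. So the map is defined and surjective. Take a basis $(b_i)$ of $A$ as a right $\ur(\gr^F_\bullet(H))$-module, with $b_i$ homogeneous of degree $n_i$, and choose representatives $\tilde b_i\in J_{n_i}(G)$. For each $n$ consider the map of right $\F H$-modules
\[
\bigoplus_i\F H/J_{n-n_i}(H)\longrightarrow\F G/J_n(G),\qquad (c_i)\longmapsto\sum_i\tilde b_ic_i.
\]
Both sides carry finite filtrations, that of the $i$-th summand being shifted by $n_i$. By Theorem~\ref{thm:Q} the associated graded map is bijective, so the map itself is bijective. Applying $-\otimes_{\F H}\F$ shows that the elements $\tilde b_iH$ with $n_i<n$ form a basis of $N/J_nN$. Hence the $\F$-basis $(b_i)$ of $A/A\gr^F_\bullet(H)$ stays linearly independent in $\gr_\bullet N$.
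\end{proof}

\subsection{Lifting graded free modules}
Let $W=\bigoplus_{n\geq0}W_n$ be a graded vector space. Filter $\widehat W=\prod_nW_n$ by $F^m\widehat W=\prod_{n\geq m}W_n$. Let $\caE_n$ be the space of endomorphisms $\phi$ of $\widehat W$ with $\phi(F^m\widehat W)\subseteq F^{m+n}\widehat W$ for all $m$. Each $\phi\in\caE_n$ induces an endomorphism $s_n(\phi)$ of degree $n$ of $W=\gr_\bullet\widehat W$. One has $\ker s_n=\caE_{n+1}$ and $s_{m+n}(\phi\psi)=s_m(\phi)s_n(\psi)$.

As $\widehat W$ is complete, $1+\caE_1$ is a group. In it,
\[
[g,h]-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big),
\]
and $g^p-1=(g-1)^p$ if $p>0$. Also, $(1+\caE_n)/(1+\caE_{n+1})$ embeds in the $\F$-vector space $\End(W)$ by $g\mapsto s_n(g-1)$. So the subgroups $1+\caE_n$ form a filtration, and these embeddings define a homomorphism of Lie algebras $s\colon\gr^F_\bullet(1+\caE_1)\to\End(W)$.

\begin{definition}
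Let $H$ be a filtered group and $W$ a graded $\ur(\gr^F_\bullet(H))$-module. A \emph{lift} of $W$ is a filtration preserving homomorphism $\rho\colon H\to1+\caE_1$ such that $s\circ\gr_\bullet\rho$ is the given action on $W$.
\end{definition}

\begin{lemma}\label{lem:lift}
If $W$ is free on a homogeneous basis, then lifts exist, and they form a single conjugacy class under $1+\caE_1$.
\end{lemma}

\begin{proof}
Let $(b_i)$ be the basis and $n_i=\deg b_i$. Let $P$ be the free $\F H$-module on symbols $x_i$, filtered by $F^nP=\bigoplus_iJ_{n-n_i}x_i$, and let $\widehat P=\varprojlim P/F^nP$. By Theorem~\ref{thm:Q}, $x_i\mapsto b_i$ identifies the graded module $\gr_\bullet\widehat P$ with $W$. A filtered linear map between $\widehat P$ and $\widehat W$ which induces the identity of $W$ is bijective modulo each $F^n$. By completeness it is an isomorphism of filtered spaces.

Linear sections $W_n\to F^n\widehat P$ sum to such a map $\widehat W\to\widehat P$. Transporting the action of $H$ along it gives a lift. Conjugates of lifts are lifts, since a filtered group acts trivially on its Lie algebra.

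Now let $\rho$ be any lift. For $c\in J_n$ one has $\rho(c)\in\caE_n$, and $s_n(\rho(c))$ is the action of $c+J_{n+1}$, as one sees on the products spanning $J_n$. So $\sum c_ix_i\mapsto\sum\rho(c_i)b_i$ extends to a filtered $H$-equivariant map $\Phi_\rho\colon\widehat P\to\widehat W$ inducing the identity of $W$. If $\rho'$ is a second lift, then $S=\Phi_\rho\Phi_{\rho'}^{-1}$ lies in $1+\caE_1$, and $S^{-1}\rho(h)S=\rho'(h)$ for all $h\in H$.
\end{proof}

\section{Systems of filtrations}\label{sec:systems}

From now on $G=\pi_1(\caG)$. We regard the vertex groups as subgroups of $G$ and identify $G_e$ with $\lambda_e^-(G_e)$.

\begin{proposition}\label{prop:rep}
Consider an admissible system on $\caG$, and let the algebras $L_v$ act on $W=U=\ur(\bL)$ by left multiplication. Then there is a homomorphism $\rho\colon G\to1+\caE_1$ whose restriction to each vertex group is a lift of $W$.
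\end{proposition}

\begin{proof}
By admissibility and Fact~\ref{fact:PBW}, $W$ is free on a homogeneous basis over each $\ur(L_v)$ and each $\ur(L_e)$. Choose lifts $\rho_v\colon G_v\to1+\caE_1$. For an edge $e$ the two maps $L_e\to\bL$ coincide. Hence $\rho_{e^-}\lambda_e^-$ and $\rho_{e^+}\lambda_e^+$ are lifts of the same free $\ur(L_e)$-module. By Lemma~\ref{lem:lift} there is $S_e\in1+\caE_1$ with
\begin{equation}\label{eq:Se}
S_e^{-1}\,\rho_{e^-}(\lambda_e^-(h))\,S_e=\rho_{e^+}(\lambda_e^+(h))\qquad(h\in G_e).
\end{equation}
Fix a base vertex. Replacing each $\rho_v$ by a conjugate, by induction on the distance in $T$ from the base vertex to $v$, we may take $S_e=1$ for all $e\in T$. By \eqref{eq:pi1} the maps $\rho_v$ and $t_e\mapsto S_e$ then define $\rho$.
\end{proof}

This construction also defines the map $d$ of Theorem~\ref{thm:A}. Put $\theta_e=s_1(S_e-1)\in\End(U)$. Let $\ell_x$ be left multiplication by $x\in\bL$, and make $\End(U)$ a $U$-module by $\ad(x)\theta=\ell_x\theta-\theta\ell_x$. For $r=(u_e)\in R$ put
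\begin{equation}\label{eq:d}
d(r)=\Big(\sum_{e\in E}\ad(u_e)\theta_e\Big)(1)\in U.
\end{equation}
For the induced system, Lemma~\ref{lem:d} will show that $d(r)$ lies in $\bL$ and does not depend on the choice of the $\rho_v$ and $S_e$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The terms of a filtration of $G$ are normal, and conjugation by $t_e$ is trivial on $\gr_\bullet^F(G)$. So the restrictions to the vertex groups form a system, and the injective maps $L_v\to\gr^F_\bullet(G)$ factor through $\bL$. The system is therefore admissible.

Conversely, given an admissible system, take $\rho$ from Proposition~\ref{prop:rep} and filter $G$ by $F_nG=\rho^{-1}(1+\caE_n)$. Then $F_nG_v\leq F_nG$. If $g\in F_nG_v\setminus F_{n+1}G_v$, then $s_n(\rho(g)-1)=\ell_{\sigma_n(g)}\neq0$, so $g\notin F_{n+1}G$. Hence $G_v\cap F_nG=F_nG_v$, which proves (i).

Since $\gamma_\bullet^{[p]}(G)$ is the smallest filtration of $G$, (i) gives the first assertion of (ii). The recursion is proved below. Finally (iii) follows from that first assertion, because $\gamma_\bullet^{[p]}(G_v)$ is the smallest filtration of $G_v$.
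\end{proof}

Admissibility is easily decided for trees and for loops.

\begin{lemma}\label{lem:adm}
\begin{itemize}
\item[\textup{(i)}] If $Y$ is a tree, every system is admissible.
\item[\textup{(ii)}] For the HNN-extension defined by $\varphi\colon H\to G_1$, a filtration of $G_1$ is an admissible system if, and only if,
\begin{equation}\label{eq:loop}
h^{-1}\varphi(h)\in F_{n+1}G_1\quad\text{for all }n\text{ and all }h\in H\cap F_nG_1.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\kappa$ be an infinite cardinal bounding the dimensions of all $\ur(L_v)$, and let $W_v$ be the free $\ur(L_v)$-module of rank $\kappa$. For each edge $e$, both $W_{e^-}$ and $W_{e^+}$ are free of rank $\kappa$ over $\ur(L_e)$, hence isomorphic. As $Y$ is a tree, these isomorphisms identify all the $W_v$ with one vector space. It is an $\bL$-module on which each $L_v$ acts faithfully.

(ii) If \eqref{eq:loop} holds, then $h$ and $\varphi(h)$ lie in the same terms of the filtration and have the same classes. So we have a system whose two edge maps coincide, and $\bL=\gr^F_\bullet(G_1)$. Conversely, admissibility forces $\sigma_n(h)=\sigma_n(\varphi(h))$ for $h\in H\cap F_nG_1$, which is \eqref{eq:loop}.
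\end{proof}

\subsection{Computing the induced system}
Let $F_\bullet$ be the induced system, and suppose that its terms $F_1,\dots,F_n$ are known. They determine the subgroups $F'_{n+1}G_v\leq F_{n+1}G_v$ of \eqref{eq:forced}. If $F'_{n+1}G_v\leq K\leq F_nG_v$ and $K=\sqrt K$, then
\begin{equation}\label{eq:trunc}
F_1G_v\geq\dots\geq F_nG_v\geq K\geq K\geq\cdots
\end{equation}
is a filtration of $G_v$. Let $L'_v$ be its Lie algebra for $K=F'_{n+1}G_v$, and put
\[
\Lambda=\langle\,L'_v\ (v\in V)\mid\sigma_i(\lambda_e^-(h))=\sigma_i(\lambda_e^+(h))\text{ for }e\in E,\ i\leq n,\ h\in F_iG_e\,\rangle.
\]

\begin{proposition}\label{prop:rec}
$F_{n+1}G_v$ is the kernel $K_v$ of the composite $F_nG_v\xrightarrow{\sigma_n}L'_v\to\Lambda$.
\end{proposition}

\begin{proof}
The natural maps from the $L'_v$ to $\gr^{[p]}_\bullet(G)/\gr^{[p]}_{>n}(G)$ factor through $\Lambda$. Hence $K_v\leq F_{n+1}G_v$, and $L'_v\to\Lambda$ is injective in degrees less than $n$. By the relations of $\Lambda$, the filtrations \eqref{eq:trunc} with $K=K_v$ form a system. Its vertex algebras are the images of the $L'_v$ in $\Lambda$, and their inclusions into $\Lambda$ agree on the edge algebras. So it is admissible. As the induced system is the smallest admissible one, $F_{n+1}G_v\leq K_v$.
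\end{proof}

\section{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:C}}\label{sec:proof}

In this section $\caG$ carries the induced system. Put $\g=\gr^{[p]}_\bullet(G)$ and $A=\ur(\g)=\bigoplus_n\omega^n/\omega^{n+1}$. The algebra $A$ is generated by $A_1$. Let $\tau_e=\sigma_1(t_e)$, so that $\tau_e=0$ for $e\in T$.

The map $\rho$ of Proposition~\ref{prop:rep} sends $\gamma_n^{[p]}(G)$ into $1+\caE_n$, since $\gamma^{[p]}_\bullet(G)$ is the smallest filtration. We obtain a homomorphism of Lie algebras
\begin{equation}\label{eq:psi}
\psi=s\circ\gr_\bullet\rho\colon\g\longrightarrow\End(U),\qquad\psi(\tau_e)=\theta_e.
\end{equation}
Its composite with $\bL\to\g$ agrees with $x\mapsto\ell_x$ on each $L_v$, hence on $\bL$. As $\ell_x(1)=x$, \emph{the map $\bL\to\g$ is injective}. We regard it as an inclusion. By Fact~\ref{fact:PBW}, $A$ is then a free right $U$-module.

\subsection{The Bass--Serre tree}
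The Bass--Serre tree $X$ of $\caG$ has vertex set $\bigsqcup_vG/G_v$ and edge set $\bigsqcup_eG/G_e$. The edge $gG_e$ runs from $gG_{e^-}$ to $gt_eG_{e^+}$ (cf. \cite[I.5]{Ser}). Write $\bv$, $\be$, $\be^\pm$ for the cosets $G_v$, $G_e$, $G_{e^\pm}$. Since $X$ is a tree, the sequence
\[
0\longrightarrow C_1=\bigoplus_e\F[G/G_e]\xrightarrow{\ \partial\ }C_0=\bigoplus_v\F[G/G_v]\longrightarrow\F\longrightarrow0,\qquad\partial\be=t_e\be^+-\be^-,
\]
is exact. In particular $\omega C_0\subseteq\partial C_1$, and therefore
\begin{equation}\label{eq:key}
\omega^{n+1}C_0\subseteq\partial(\omega^nC_1)\subseteq\omega^nC_0\qquad(n\geq0).
\end{equation}
We compare $\partial$ with the map of graded $U$-modules
\[
\overline\partial\colon\bigoplus_e(U/UL_e)\,\be\longrightarrow\bigoplus_v(U/UL_v)\,\bv,\qquad\overline\partial\be=\be^+-\be^-.
\]
As $Y$ is connected and the $L_v$ generate $\bL$, the cokernel of $\overline\partial$ is $U/\sum_vUL_v=\F$. Let $M=\ker\overline\partial$. The map
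\[
\pi\colon Z\longrightarrow M,\qquad(u_e)\longmapsto\sum_eu_e\be,
\]
has kernel $R$ and is bijective in degree zero. For a graded module $N$ we write $N^+$ for its part of positive degree.

\begin{proposition}\label{prop:beta}
The map $\pi$ is surjective, and there is an isomorphism of $A$-modules of degree one
\[
\beta\colon A\otimes_UM\longrightarrow(A/A\bL)^+,\qquad\beta\big(1\otimes\pi((u_e))\big)=\sum_eu_e\tau_e+A\bL.
\]
\end{proposition}

\begin{proof}
Filter $C_i$ by the submodules $\omega^nC_i$. By Lemma~\ref{lem:perm}, $\gr_\bullet C_1=\bigoplus_eA/AL_e$ and $\gr_\bullet C_0=\bigoplus_vA/AL_v$. Since $t_e-1\in\omega$, we have $\gr_\bullet\partial=A\otimes_U\overline\partial$. The functor $A\otimes_U-$ is exact, so
\[
\ker(\gr_\bullet\partial)=A\otimes_UM,\qquad\operatorname{coker}(\gr_\bullet\partial)=A\otimes_U\F=A/A\bL,
\]
where every $\bv$ is sent to $1+A\bL$. On the other hand, \eqref{eq:key} and the injectivity of $\partial$ give
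\[
\ker(\gr_n\partial)=\frac{\partial^{-1}(\omega^{n+1}C_0)}{\omega^{n+1}C_1},\qquad
\operatorname{coker}(\gr_{n+1}\partial)=\frac{\omega^{n+1}C_0}{\partial(\omega^{n+1}C_1)+\omega^{n+2}C_0}=\frac{\omega^{n+1}C_0}{\partial(\omega^{n+1}C_1)}.
\]
They also show that $\partial$ induces a bijection from the first quotient onto the second, for every $n\geq0$. Let $\beta$ be the sum of these bijections. It is $A$-linear because $\partial$ is $\F G$-linear.

If $(c_e)$ is a cycle of $Y$ with coefficients in $\F$, then
\[
\partial\Big(\sum_ec_e\be\Big)=\sum_ec_e(t_e-1)\be^++\sum_ec_e(\be^+-\be^-)=\sum_ec_e(t_e-1)\be^+.
\]
This proves the formula for $\beta$ on $Z_0$, and hence on $Z=UZ_0$.

Finally, $(A/A\bL)^+$ is generated as an $A$-module by its elements of degree one. So $A\otimes_UM$ is generated by $M_0=\pi(Z_0)$, and $A\otimes_U(M/\pi(Z))=0$. As $A$ is a non-zero free $U$-module, $M=\pi(Z)$.
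\end{proof}

\subsection{The presentation}
Let $\mathfrak h$ be any Lie algebra containing $\bL$, and let $B=\ur(\mathfrak h)$. For $x\in\bL$ and $y\in\mathfrak h$ one has $[x,y]\equiv xy$ modulo the left ideal $B\bL$. By induction on the length of a monomial,
\begin{equation}\label{eq:ad}
\ad(u)y\equiv uy\pmod{B\bL}\qquad(u\in U,\ y\in\mathfrak h).
\end{equation}

\begin{lemma}\label{lem:d}
For $r=(u_e)\in R$, the element $\sum_e\ad(u_e)\tau_e$ of $\g$ lies in $\bL$ and equals $d(r)$. In particular $d\colon R\to\bL$ has degree one and is $U$-linear for the adjoint action on $\bL$.
\end{lemma}

\begin{proof}
Call this element $y$. By \eqref{eq:ad} and Proposition~\ref{prop:beta}, $y+A\bL=\beta(1\otimes\pi(r))=0$. So $y\in\g\cap A\bL=\bL$ by Fact~\ref{fact:PBW}. Applying \eqref{eq:psi} gives $\ell_y=\sum_e\ad(u_e)\theta_e$. Evaluation at $1$ gives $y=d(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
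(i) Let $\g'$ be the graded Lie algebra with the stated presentation, and let $A'=\ur(\g')$. Lemma~\ref{lem:d} gives a homomorphism $\g'\to\g$. In particular $\bL$ embeds in $\g'$. The induced map $f\colon A'\to A$ is surjective, because $A_1=\omega/\omega^2$ is spanned by the classes of the generators in \eqref{eq:pi1}. By the Poincar\'e--Birkhoff--Witt theorem it suffices to show that $K=\ker f$ is zero.

By \eqref{eq:ad} and the relations of $\g'$, the $U$-linear map $Z\to A'/A'\bL$, $(u_e)\mapsto\sum_eu_e\tau_e$, vanishes on $R$. As $M\cong Z/R$, it induces an $A'$-linear map of degree one
\[
\beta'\colon A'\otimes_UM\longrightarrow(A'/A'\bL)^+.
\]
For $e\notin T$, the cycle formed by $e$ and a path in $T$ is sent to $\tau_e$. Since $(A')^+=A'\bL+\sum_{e\notin T}A'\tau_e$, the map $\beta'$ is surjective. Let $\overline f\colon A'/A'\bL\to A/A\bL$ be induced by $f$. Then
\begin{equation}\label{eq:square}
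\overline f\circ\beta'=\beta\circ(f\otimes1).
\end{equation}

Suppose that $K\neq0$, and let $n\geq1$ be minimal with $K_n\neq0$. The kernel of $f\otimes1$ is the image of $K\otimes_UM$, which vanishes in degree $n-1$. As $\beta$ is injective and $\beta'$ is surjective, \eqref{eq:square} shows that $\overline f$ is injective in degree $n$. But $A$ is a free right $U$-module, so $0\to K\to A'\to A\to0$ stays exact after applying $-\otimes_U\F$. Thus $\ker\overline f=K/K\bL$, and its component of degree $n$ is $K_n\neq0$. This contradiction proves (i).

(ii) Now $G$ is finitely generated, so $A$ and its subalgebras are finite dimensional in each degree. Put $\chi=\sum_v1/P_v-\sum_e1/P_e$. By Fact~\ref{fact:PBW} the Hilbert series of $U/UL_v$, $U/UL_e$ and $A/A\bL$ are $\overline P/P_v$, $\overline P/P_e$ and $P_G/\overline P$. Since $\overline\partial$ has cokernel $\F$, the Hilbert series of $M$ is $1-\overline P\chi$. Proposition~\ref{prop:beta} gives
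\[
z\,(P_G/\overline P)\,(1-\overline P\chi)=P_G/\overline P-1.
\]
Dividing by $P_G$ yields the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
(i) For any tree one has $Z=0$ and all $\tau_e$ vanish, so $\g=\bL$. This gives the first formula. The criterion for strictness follows from Theorem~\ref{thm:B}(iii) and Lemma~\ref{lem:adm}(i).

Let $K_i$ be the right hand side of the recursion. Clearly $F'_{n+1}G_i\leq K_i\leq F_{n+1}G_i$. By Dedekind's law, $H\cap K_1$ and $H\cap K_2$ both equal $\sqrt{(H\cap F'_{n+1}G_1)(H\cap F'_{n+1}G_2)}$, the root being taken in $H$. So the filtrations \eqref{eq:trunc} with $K=K_i$ form a system, which is admissible by Lemma~\ref{lem:adm}(i). Hence $F_{n+1}G_i\leq K_i$ by Theorem~\ref{thm:B}(ii).

(ii) Here $\bL=\gr^F_\bullet(G_1)$, $Z=U$ and $R=U\gr^F_\bullet(H)$. As $d$ is $U$-linear, it suffices to impose the relations for $r\in\gr^F_\bullet(H)$. By Lemma~\ref{lem:d},
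\[
d(\sigma_n(h))=[\sigma_n(h),\tau]=\sigma_{n+1}([h,t])=\sigma_{n+1}(h^{-1}\varphi(h))\qquad(h\in F_nH).
\]
The criterion for strictness follows from Theorem~\ref{thm:B}(iii) and Lemma~\ref{lem:adm}(ii). The right hand side $K$ of the recursion is contained in $F_{n+1}G_1$, and the filtration \eqref{eq:trunc} defined by $K$ satisfies \eqref{eq:loop}. So $K=F_{n+1}G_1$ by Theorem~\ref{thm:B}(ii).
\end{proof}

\subsection{Pro-$p$ groups}
Let $p>0$, and let $\caG$ be a finite graph of pro-$p$ groups with topologically finitely generated vertex groups. Let $G$ be its abstract fundamental group and $\Pi$ its pro-$p$ fundamental group. The abstract subgroup $\gamma_2^{[p]}(G_v)$ is open in $G_v$, and so is every subgroup of finite index (cf. \cite[Chapter 1]{DDMS}). The first fact shows that $A_1$ is finite, so every $G/\gamma_n^{[p]}(G)$ is a finite $p$-group. The second shows that $\Pi$ is the pro-$p$ completion of $G$. Hence the Zassenhaus Lie algebra of $\Pi$ is $\gr_\bullet^{[p]}(G)$, and Theorem~\ref{thm:A}(i) and Theorem~\ref{thm:B} compute it. The vertex groups need not embed in $\Pi$ for this.

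\section{Residual properties}\label{sec:res}

\begin{lemma}\label{lem:closure}
Let $H$ be a subgroup of an arbitrary filtered group $G$, and let $N=\F[G/H]$. Then $\cl(H)$ is a subgroup, and $gH\mapsto g\cl(H)$ induces an isomorphism $N/\bigcap_nJ_nN\cong\F[G/\cl(H)]$.
\end{lemma}

\begin{proof}
Let $x$ be the image of the coset $H$ in $N/\bigcap_nJ_nN$, and let $S\geq H$ be its stabiliser. We first show that $S=\cl(H)$. In this argument $m$ and $k$ are positive integers, both equal to $1$ if $p>0$.

If $g^m\in HF_nG$, then $g^m$ fixes the image of $x$ in $N/J_nN$. The element $g$ acts unipotently on this space, so $1+g+\dots+g^{m-1}$ acts invertibly, and $g$ fixes that image too. Thus $\cl(H)\subseteq S$.

Conversely, let $g\in S$. We show by induction that $g\in\sqrt{HF_nG}$, the case $n=1$ being trivial. Write $g^m=yh$ with $y\in F_nG$ and $h\in H$. Then $y\in S$, so $\sigma_n(y)$ kills the generator of $\gr_\bullet N$. By Lemma~\ref{lem:perm} and Fact~\ref{fact:PBW}, $\sigma_n(y)\in\gr^F_n(H)$. So $y^k\in HF_{n+1}G$ for some $k$. As $y$ is central modulo $F_{n+1}G$, we get $g^{mk}\in HF_{n+1}G$.

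It remains to show that the orbit $Gx$ is linearly independent. Consider the functions $G/H\to\F$ whose linear extension to $N$ vanishes on some $J_nN$. They include the constants, they factor through $Gx$, and they separate the points of $Gx$. Since $g\otimes g-1\otimes 1=(g-1)\otimes g+1\otimes(g-1)$, the diagonal map $N\to N\otimes N$ sends $J_nN$ into $\sum_iJ_iN\otimes J_{n-i}N$. So these functions form an algebra. Given finitely many distinct points of $Gx$, there is therefore such a function with value $1$ at a prescribed one and $0$ at the others. This proves linear independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We write $\cl$ for closures in $G$. For $H\leq G_v$, Dedekind's law shows that $G_v\cap\cl(H)$ is the closure of $H$ in $G_v$ for the induced system. Hence (i) implies (ii).

Assume (ii). By Theorem~\ref{thm:B}(ii) the induced system also satisfies (ii). Thus
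\begin{equation}\label{eq:closed}
G_v\cap\cl(1)=1,\qquad G_{e^\pm}\cap\cl(\lambda_e^\pm(G_e))=\lambda_e^\pm(G_e).
\end{equation}
Since $\cl(G_e)\leq\cl(G_{e^-})\cap t_e\cl(G_{e^+})t_e^{-1}$, the tree $X$ has a quotient graph $\overline X$ with vertex set $\bigsqcup_vG/\cl(G_v)$ and edge set $\bigsqcup_eG/\cl(G_e)$. By Lemma~\ref{lem:closure} its boundary map is
\[
C_1\Big/\bigcap_n\omega^nC_1\longrightarrow C_0\Big/\bigcap_n\omega^nC_0.
\]
This map is injective, by \eqref{eq:key} and the injectivity of $\partial$. So $\overline X$ is a tree.

Suppose that two edges $gG_e$ and $g'G_e$ of $X$ have the same image in $\overline X$. If they have the same initial vertex, then $g^{-1}g'\in G_{e^-}\cap\cl(G_e)$. If they have the same terminal vertex, then $t_e^{-1}g^{-1}g't_e\in G_{e^+}\cap\cl(\lambda_e^+(G_e))$. In both cases they are equal, by \eqref{eq:closed}. Hence $X\to\overline X$ sends paths without backtracking to paths without backtracking. As $\overline X$ is a tree, this map is injective. This says that all vertex and edge groups are closed in $G$. Finally $\bigcap_n\gamma_n^{[p]}(G)=\cl(1)\leq\cl(G_v)=G_v$, so $\cl(1)=1$ by \eqref{eq:closed}.
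\end{proof}

\begin{remark}
Closedness of the edge groups cannot be omitted, even for strict embeddings. Let $q\neq p$ be a prime and $G=\langle a,b\mid a^q=b^q\rangle$. The vertex groups $\langle a\rangle$ and $\langle b\rangle$ are residually $[p]$, and the edge group is strictly $p$-embedded in both. But $q$-th roots are unique in each $G/\gamma_n^{[p]}(G)$, so $1\neq a^{-1}b\in\bigcap_n\gamma_n^{[p]}(G)$. Thus the last assertion of \cite[Theorem B]{LMW}, in the version of June 2026, needs a hypothesis of this kind.
\end{remark}

\section{Two examples}\label{sec:ex}

We use the same letter for a generator of a group and for its class in degree one. In the first example the edge group is strictly embedded in neither factor.

\begin{example}
Let $p>0$ and $G=\langle a,b\mid a^p=b^{p^2}\rangle=\langle a\rangle\ast_H\langle b\rangle$. Give $\langle b\rangle$ its Zassenhaus filtration. Filter $\langle a\rangle$ by giving $a$ degree $1$ and $a^{p^i}$ degree $p^{i+1}$ for $i\geq1$. This is a system, and it is contained in every system. So it is the induced one, by Lemma~\ref{lem:adm}(i) and Theorem~\ref{thm:B}(ii). The algebra of $\langle a\rangle$ is $\langle a,h\mid a^{[p]}=[a,h]=0\rangle$, where $h$ has degree $p^2$ and generates the edge algebra. Corollary~\ref{cor:C}(i) gives
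\[
\gr^{[p]}_\bullet(G)=\langle\,a,b\mid a^{[p]}=0,\ [a,b^{[p]^2}]=0\,\rangle.
\]
\end{example}

The second example shows the relations created by a cycle in $Y$.

\begin{example}\label{ex:triangle}
Let $p$ be zero or a prime and
\[
G=\langle\,a,b,c,t\mid[a,b]=[b,c]=[c,t^{-1}at]=1\,\rangle.
\]
This is the fundamental group of a triangle with vertex groups $\langle a,b\rangle$, $\langle b,c\rangle$, $\langle c,t^{-1}at\rangle$, each isomorphic to $\Z^2$, and edge groups $\langle b\rangle$, $\langle c\rangle$, $\langle a\rangle$. The map $G\to\Z^3$ which kills $t$ sends each vertex group isomorphically onto a direct factor. So the vertex groups are strictly $p$-embedded, $\bL=\gr^{[p]}_\bullet(\Z^3)$ and $U=\F[a,b,c]$. With the edges oriented cyclically, $Z\cong U$ and
\[
R\cong Ua\cap Ub\cap Uc=Uabc.
\]
The map $G\to\Z^3$ induces a retraction $\gr_\bullet^{[p]}(G)\to\bL$ killing the class $\tau$ of $t$, so $d=0$. Theorem~\ref{thm:A} gives
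\begin{gather*}
\gr^{[p]}_\bullet(G)=\langle\,a,b,c,\tau\mid[a,b]=[b,c]=[c,a]=0,\ \ [a,[b,[c,\tau]]]=0\,\rangle,\\
1/P_G(z)=1-4z+3z^2-z^3+z^4.
\end{gather*}
The stable letter first enters a relation in degree four, and that relation involves all three edge groups. For every maximal subtree, the tree product of the vertex algebras has dimension four in degree one, while its image in $\gr^{[p]}_\bullet(G)$ has dimension three there. In the fundamental Lie algebra of a graph of Lie algebras \cite{KM}, by contrast, the tree product always embeds.
\end{example}

\begin{thebibliography}{DDMS}

\bibitem[AF]{AF} M. Aschenbrenner, S. Friedl, \emph{3-manifold groups are virtually residually $p$}, Mem. Amer. Math. Soc. 225 (2013).

\bibitem[Cha]{Cha} Z. Chatzidakis, \emph{Some remarks on profinite HNN extensions}, Israel J. Math. 85 (1994), 11--18.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

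\bibitem[ELM]{ELM} M. Escart\'in Ferrer, G. Leoni, C. Mart\'inez P\'erez, \emph{Cohomology rings and $p$-local behavior of even Artin groups}, arXiv:2606.30558.

\bibitem[Ham]{Ham} O. Hamza, \emph{Filtrations and cohomology on graph products}, arXiv:2601.21784.

\bibitem[Hig]{Hig} G. Higman, \emph{Amalgams of $p$-groups}, J. Algebra 1 (1964), 301--305.

\bibitem[KM]{KM} D. H. Kochloukova, C. Mart\'inez P\'erez, \emph{Bass--Serre theory for Lie algebras: a homological approach}, arXiv:2101.01411.

\bibitem[Laz]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem[LMW]{LMW} G. Leoni, C. Mart\'inez P\'erez, Th. Weigel, \emph{Generalising a Theorem of Lichtman}, arXiv:2606.27528.

\bibitem[Lic]{Lic} A. I. Lichtman, \emph{On Lie algebras of free products of groups}, J. Pure Appl. Algebra 18 (1980), 67--74.

\bibitem[Mas]{Mas} G. Massuyeau, \emph{Finite-type invariants of three-manifolds and the dimension subgroup problem}, J. London Math. Soc. 75 (2007); arXiv:math/0605497.

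\bibitem[MTV]{MTV} V. Metaftsis, D. Tsipa, D. Vardakostas, \emph{On residual nilpotency and residual $p$-finiteness of graphs of groups with finite abelian vertex groups}, arXiv:2612.03949.

\bibitem[Neu]{Neu} B. H. Neumann, \emph{Permutational products of groups}, J. Austral. Math. Soc. 1 (1960), 299--310.

\bibitem[Qui]{Qui} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968), 411--418.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Wil]{Wil} G. Wilkes, \emph{A criterion for residual $p$-finiteness of arbitrary graphs of finite $p$-groups}, arXiv:1810.13222.

\end{thebibliography}

\end{document}
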